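\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\dd{\mathrm{d}}
\def\E{\mathbb{E}}
\def\V{\mathbb{V}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Eulerian recurrences with or without the factor $1-v$:\\
zero-free regions, limit laws and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomials with nonnegative coefficients that satisfy
\[
 P_n(v)=(\alpha(v)n+\gamma(v))P_{n-1}(v)+b(v)P_{n-1}'(v)\qquad(n\ge1),
\]
where $\alpha,\gamma,b$ are real polynomials of arbitrary degrees and signs. Hwang, Chern and Duh studied the distribution of the coefficients when $1-v$ divides $b(v)$. They left open the recurrences without this factor, and a systematic treatment of local limit theorems and large deviations. We treat both problems under one explicit condition, which holds for instance if $b$ has a positive zero or only real zeros. We prove that the zeros of the $P_n$ can approach a positive number only if it is a zero of $b$. If $b(1)\ne0$, then the coefficients are either asymptotically normal, with an optimal convergence rate, or have discrete limit laws, and we find all possible orders of the variance. With or without the factor $1-v$, we obtain a large deviation principle, apart from one explicit resonance, and local limit theorems under an aperiodicity test. Neither real-rootedness nor a closed-form generating function is needed. An example shows that the condition cannot be removed.
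\end{abstract}

\section{Introduction}

The Eulerian polynomials, which count permutations by descents, satisfy
\[
 P_n(v)=(vn+1-v)P_{n-1}(v)+v(1-v)P_{n-1}'(v).
\]
The polynomials that count set partitions by blocks satisfy $P_n(v)=vP_{n-1}(v)+vP_{n-1}'(v)$. In both cases the coefficients are asymptotically normal, with variances asymptotic to $n/12$ and $n/\log^2n$, respectively. These two families, the triangles of Graham, Knuth and Patashnik, and the balanced two-colour P\'olya urns are all instances of
\begin{equation}\label{rec}
 P_n(v)=(\alpha(v)n+\gamma(v))P_{n-1}(v)+b(v)P_{n-1}'(v)\qquad(n\ge1).
\end{equation}
Throughout this paper $\alpha,\gamma,b,P_0$ are real polynomials, $b\not\equiv0$, and \emph{every $P_n$ is nonzero and has nonnegative coefficients}. No sign condition is put on $\alpha$, $\gamma$ or $b$. We study the random variables $X_n$ defined by
\[
 \E\bigl(v^{X_n}\bigr)=\frac{P_n(v)}{P_n(1)}.
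\]

Three approaches have been in use. Harper's \cite{Harper} requires real zeros. Bender's \cite{Bender}, developed further in \cite{FS}, requires a generating function whose singularities can be located. The method of moments was made systematic by Hwang, Chern and Duh \cite{HCD}, who applied it to hundreds of examples. It requires $b(1)=0$, because otherwise the recurrence for each moment involves the next one. The concluding section of \cite{HCD} raises the problem of the recurrences with $b(1)\ne0$, and asks for a systematic approach to local limit theorems and large deviations.

The closest later work is that of Hitczenko \cite{H24,H25}; see Table~\ref{tab1}. He solves the associated partial differential equation in closed form for two families, and poses the remaining cases as open problems. See also Omelchenko \cite{Om} for a family of Motzkin triangles with affine weights, and \cite{FGP} for urn models.

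\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
Reference & Recurrences & Approach\\ \hline
Hwang, Chern and Duh \cite{HCD} & $b(1)=0$, $\alpha(1)>0$ & moments\\
Hitczenko \cite{H24} & $\alpha=0$, $b=mv$ (a term in $P_{n-2}$ allowed) & explicit solution\\
Hitczenko \cite{H25} & $\alpha$ constant, $\gamma$ linear, $b=v(b_1+b_2v)$, & explicit solution\\
 & nonnegative parameters & \\
This paper & arbitrary $\alpha,\gamma,b$, subject to (H) & positivity\\ \hline
\end{tabular}
\caption{General results on the recurrence \eqref{rec}.}\label{tab1}
\end{table}

Our only further hypothesis is the following.

\medskip\noindent\textbf{Condition (H).} At least one of these statements holds:
\[
 \text{(H1)}\quad \int_{-\infty}^\infty\Bigl|\frac{P_1(v)}{b(v)P_0(v)}\Bigr|\,\dd v=\infty;
 \qquad\qquad
 \text{(H2)}\quad\text{all residues of }\frac{\alpha(v)}{b(v)}\text{ are real.}
\]
Statement (H1) holds if $b$ has a positive zero, and so whenever $1-v$ divides $b$. It also holds if $\alpha,\gamma,b$ have nonnegative coefficients and $P_0$ is not constant. Statement (H2) holds if $\alpha=0$ or if $b$ has only real zeros.

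Under (H), the nonnegativity of the $P_n$ is enough to keep their zeros away from every positive number that is not a zero of $b$ (Theorem~\ref{zero}). This property can take the place of real-rootedness. When $b(1)\ne0$, the limit law is normal as soon as the variance is unbounded (Theorem~\ref{clt}). Continuous non-normal laws, such as the beta, Rayleigh and Mittag-Leffler laws of \cite{HCD}, therefore \emph{require} the factor $1-v$. Theorems~\ref{ldp}--\ref{sharp} give large deviations, local limit theorems and asymptotic formulas for individual coefficients; they also cover recurrences with the factor $1-v$.

The proof starts by writing every $P_n$ in terms of the derivatives of one function $f$, the exponential generating function (EGF) of the numbers $P_n(1)$. This is the method of characteristics of \cite[\S3.1]{HCD}. The same viewpoint is used in \cite{BSTW} to extend P\'olya's theorem on the zeros of successive derivatives to iterated vector fields. Here $f$ has no closed form in general. We show that positivity leaves it at most one dominant singularity, and we determine the nature of that singularity by reducing \eqref{rec} to a motion on a circle.

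Sections~\ref{s2} and~\ref{s3} contain the limit laws, Sections~\ref{s4} and~\ref{s5} the finer approximations, and Section~\ref{s6} applications. Section~\ref{s7} shows what can happen without (H).

\medskip\noindent\textbf{Notations.} We write $K_n(s):=\log\E(e^{sX_n})$. Since $\deg P_n=O(n)$, the convex functions $K_n/n$ are uniformly Lipschitz on $\R$. \emph{Tilting by $v_0>0$} means replacing $P_n(v)$ by $P_n(v_0v)$. It replaces $\alpha(v),\gamma(v),b(v)$ by $\alpha(v_0v),\gamma(v_0v),b(v_0v)/v_0$, and preserves all our hypotheses. The letters $c$ and $C$ denote constants that may change from one formula to the next.

\section{A normal limit theorem}\label{s2}

\begin{thm}[Zero-free regions]\label{zero}
Assume (H). Every $v_0>0$ with $b(v_0)\ne0$ has a complex neighbourhood in which none of the polynomials $P_n$ vanishes.
\end{thm}

Let $R$ be the radius of convergence of
\[
 f(z):=\sum_{n\ge0}P_n(1)\frac{z^n}{n!},
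\]
and put $\tau:=1/R$. When $b(1)\ne0$, define
\begin{equation}\label{musigma}
 \mu:=\frac{\tau-\alpha(1)}{b(1)},\qquad
 B(v):=\alpha(v)+\mu\,\frac{b(v)}v,\qquad
 \sigma^2:=\frac{\mu\tau-B'(1)}{b(1)}.
\end{equation}

\begin{thm}[Limit laws of $X_n$]\label{clt}
Assume (H) and $b(1)\ne0$. Then $\E(X_n)=\mu n+o(n)$ and $\V(X_n)=\sigma^2n+o(n)$, and $\sigma^2>0$ unless $B(v)\equiv\tau v^\mu$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\V(X_n)\sim c\Lambda_n$, where $c>0$ and $\Lambda_n$ is one of
\[
 n,\qquad \frac n{\log n},\qquad\frac n{\log^2n},\qquad n^\eta\ \ (0<\eta<1),\qquad(\log n)^\kappa\ \ (\kappa>0).
\]
The law of $(X_n-\E(X_n))/\sqrt{\V(X_n)}$ tends to the standard normal law, and the Kolmogorov distance between the two has the exact order $\Lambda_n^{-1/2}$.
\item[(ii)] $2\mu$ is an integer, and $X_n-\mu n$ converges in distribution, with all moments, along the even $n$ and along the odd $n$.
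\end{enumerate}
\end{thm}

By the convergence of types theorem we obtain the following consequence.

\begin{cor}
Assume (H). If a subsequence of $(X_n-a_n)/c_n$, with $c_n\to\infty$, has a nondegenerate limit law that is not normal, then $1-v$ divides $b(v)$.
\end{cor}

All five types of variance occur; see Section~\ref{s6}. Zero-free regions are known to imply central limit theorems \cite{LPRS,MS2,EF}, but a zero-free disc is not sufficient when the variance grows slowly \cite{MS1}. Thus Theorem~\ref{clt} is not a formal consequence of Theorem~\ref{zero}.

In the rest of this section and in Section~\ref{s3} we assume $b(1)\ne0$.

\subsection{Reduction to one variable}

For $v$ near $1$ put
\[
 I(v):=\exp\int_1^v\frac{\alpha(t)}{b(t)}\,\dd t,\qquad
 J(v):=\exp\int_1^v\frac{\alpha(t)+\gamma(t)}{b(t)}\,\dd t,\qquad
 w(v):=\int_1^v\frac{\dd t}{b(t)I(t)},
\]
and let $V(z)$ be the inverse function of $w$ near $z=0$.

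\begin{lmm}\label{red}
We have $R>0$, and for all $n$ and all $v$ in a fixed neighbourhood of $1$,
\begin{equation}\label{rep}
 P_n(v)=\frac{f^{(n)}(w(v))}{I(v)^nJ(v)}.
\end{equation}
There is $\delta>0$ such that $f$ is holomorphic in the disc $|z+\delta|<R+\delta$, all its derivatives are positive on $[-\delta,R)$, and in this disc
\begin{equation}\label{ridge}
 |f(z)|\le f(|z+\delta|-\delta).
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{rec}, $I^nJP_n=bI\,(I^{n-1}JP_{n-1})'$, and $bI\,\dd/\dd v=\dd/\dd w$. So $I^nJP_n$ is the $n$th derivative of $JP_0$ with respect to $w$. Setting $v=1$ shows that $f$ is the Taylor series of $(JP_0)(V(z))$. This proves $R>0$ and \eqref{rep}.

For real $v$ near $1$ all $P_n(v)$ are positive. Hence $f^{(n)}(-\delta)>0$ for some $\delta\in(0,R)$ and all $n$. Since $f$ is analytic along $[-\delta,R)$, Pringsheim's theorem shows that its Taylor series at $-\delta$ has radius at least $R+\delta$. The positivity of this series gives the remaining assertions.
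\end{proof}

In particular, if $R<\infty$, then $R$ is the only singularity of $f$ on $|z|=R$. The number $R$ is usually given by a quadrature.

\begin{prop}[Value of $R$]\label{valueR}
Let $v_*$ be the first zero of $b$ to the right of $1$ if $b(1)>0$, and to the left of $1$ if $b(1)<0$. If there is none, let $v_*=\pm\infty$ accordingly. Suppose that the differential $P_{m+1}\,\dd v/(bP_m)$ has a pole at $v_*$ for some $m$; this is automatic if $0<v_*<\infty$. Then
\[
 R=\int_1^{v_*}\frac{\dd v}{b(v)I(v)}.
\]
\end{prop}

\begin{proof}
Call the integral $z_*$. The formula $f=(JP_0)(V)$ continues $f$ analytically along $[0,z_*)$, so $R\ge z_*$ by Pringsheim's theorem. By \eqref{rep}, $\dd\log f^{(m)}=P_{m+1}\,\dd v/(bP_m)$. Thus $f^{(m)}$ is unbounded on $[0,z_*)$, and $R\le z_*$.
\end{proof}

\subsection{An autonomous equation}

In general $V(z)$ may run into a singular point of the recurrence at which $f$ stays regular. The following change of variable removes such points. Put $L:=f'/f$. By \eqref{rep}, with $v=V(z)$,
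\begin{equation}\label{forms}
 \dd\log f=\frac{P_1}{bP_0}\,\dd v,\qquad
 \dd\log L=\frac\alpha b\,\dd v+\dd\log\frac{P_1}{P_0}.
\end{equation}

\begin{lmm}\label{lur}
Suppose that $f$ is neither $Ce^{cz}$ nor $C(R-z)^{-c}$. Then there are a nonconstant $\chi\in\R(v)$ and real rational differentials $\Omega_0,\Omega_1$ such that $u(z):=\chi(V(z))$ extends meromorphically to $|z|<R$, and
\begin{equation}\label{pull}
 \dd\log f=u^*\Omega_0,\qquad \dd\log L=u^*\Omega_1.
\end{equation}
\end{lmm}

\begin{proof}
Let $U:=ff''/f'^2$ and $\partial:=L^{-1}\dd/\dd z$. In the variable $v$ we have $U=P_0P_2/P_1^2$ and $\partial=(bP_0/P_1)\,\dd/\dd v$. If $U$ is constant, then $f'=cf^U$. The solutions with all derivatives positive at $0$ are the two excluded functions.

Otherwise $U,\partial U,\partial^2U,\dots$ generate a subfield of $\R(v)$ that is larger than $\R$ and stable under $\partial$. By L\"uroth's theorem it equals $\R(u)$ for some $u=\chi(v)$. Each $\partial^jU$ is meromorphic in $|z|<R$, hence so is $u$. Both $\partial u$ and $U$ are rational functions of $u$. Take $\Omega_0:=\dd u/\partial u$ and $\Omega_1:=(U-1)\Omega_0$.
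\end{proof}

\subsection{The dominant singularity}

\begin{prop}\label{sing}
Assume (H) and $R<\infty$. For some $m\ge0$, the function $\ell\mapsto f^{(m)}(R-e^{-\ell})$ extends holomorphically and without zeros to a half-strip $\Re\ell>\ell_0$, $|\Im\ell|<\pi$. Its logarithmic derivative $A_m$ satisfies
\begin{equation}\label{A}
 A_m(\ell)\sim Ce^{\theta\ell}\ell^\kappa\qquad(\Re\ell\to\infty)
\end{equation}
uniformly there, with $C>0$, $\theta,\kappa\ge0$ and $\theta\kappa=0$.
\end{prop}

\begin{proof}
The claim is clear for $C(R-z)^{-c}$, so we may use Lemma~\ref{lur}.

\emph{Step 1: $u(z)$ converges as $z\uparrow R$.} On $[0,R)$, $\dd\log f$ has no zeros or poles, and $\dd\log L$ has no poles. A differential of order $k$ pulls back, under a map of local degree $e$, to one of order $e(k+1)-1$. So on $[0,R)$ the map $u$ is locally injective and avoids the poles of $\Omega_0$ and $\Omega_1$. It therefore moves monotonically on the circle $\R\cup\{\infty\}$.

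If $u$ does not converge, it goes round this circle infinitely often. Then neither $\Omega_0$ nor $\Omega_1$ has a pole on the circle. The same is then true of $\chi^*\Omega_0=P_1\,\dd v/(bP_0)$, so (H1) fails and (H2) holds. By \eqref{forms}, the residues of $\chi^*\Omega_1$ are real. They are positive integer multiples of the residues of $\Omega_1$, so these are real too. By the residue theorem, the real number $\oint\Omega_1$ is purely imaginary, hence zero. Thus $L$ is bounded on $[0,R)$, and so is $\log f$. But $\log f$ increases by the same positive amount at each turn. This is a contradiction.

\emph{Step 2: the local form.} Let $\xi$ be a real M\"obius transform of $u$ with $\xi\downarrow0$ as $z\uparrow R$. Write $x=R-z=e^{-\ell}$. By \eqref{pull}, the functions $f$, $L$ and
\[
 E(\xi):=\frac{\dd x}{\dd\xi}=-\frac1L\,\frac{\dd\log f}{\dd\xi}
\]
have logarithmic derivatives that are rational in $\xi$. By induction, so does every $f^{(m)}$. In particular
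\[
 E(\xi)=C\xi^{c-1}e^{q(1/\xi)}(1+O(\xi)),
\]
where $c$ is real, $q$ is a real polynomial with $q(0)=0$, and the last factor is holomorphic at $0$. Since $x=\int_0^\xi E$ is finite, there are two possibilities.
\begin{itemize}
\item $q=0$ and $c>0$. Put $d:=0$ and $c_0:=1/c$. Then $x$ is $\xi^c$ times a holomorphic function not vanishing at $0$. So $\xi$ is a holomorphic function of $x^{c_0}=e^{-c_0\ell}$ with a simple zero.
\item $q(t)\sim-q_0t^d$ with $d\ge1$ and $q_0>0$. Put $c_0:=1/(dq_0)$. Integration by parts gives $x=c_0\xi^{d+1}E(\xi)(1+O(\xi))$ in a sector around the positive $\xi$-axis.
\end{itemize}
In both cases
\[
 \frac{\dd\xi}{\dd\ell}=-\frac xE=-c_0\xi^{d+1}(1+O(\xi)).
\]
For $d\ge1$ this says that $\dd\xi^{-d}/\dd\ell=dc_0+O(\xi)$. Integrating vertically from large real $\ell$, we see that $\xi$ stays in the sector throughout a half-strip, and that $\xi\sim C\ell^{-1/d}$ there.

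Now $A_m$ is $\dd\xi/\dd\ell$ times a rational function of $\xi$, and it is positive for real $\ell$. Hence it extends to a half-strip, with $A_m=C_m\xi^{-e_m}(1+O(\xi))$, $C_m>0$ and $e_m\in\mathbb Z$. Integrating $A_m$ extends $\log f^{(m)}$. This gives \eqref{A} for any $m$ with $e_m\ge0$.

\emph{Step 3: such an $m$ exists.} Suppose $e_0<0$. If $d\ge1$, then $A_1=1+A_0+A_0'/A_0\to1$, so $e_1=0$. If $d=0$, then $\log f$ is holomorphic at $\xi=0$, so $f=\sum_{j\ge0}a_jx^{jc_0}$ for small $x$. Since $R$ is singular, there is a least $j$ with $a_j\ne0$ and $jc_0\notin\mathbb Z$. For $m>jc_0$ we get $A_m\to m-jc_0>0$, so $e_m=0$.
\end{proof}

\subsection{Entire generating functions}

\begin{prop}\label{ent}
If $R=\infty$, then $f$ has one of the following forms.
\begin{enumerate}
\item[(E1)] $f(z)=p(z)e^{cz}$ with a polynomial $p$ and $c>0$, or $f$ is a finite sum $\sum_jc_je^{\nu_jz}$ with real $\nu_j$.
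\item[(E2)] $f=pe^q$ with real polynomials $p,q$, where $q$ has degree $d\ge2$ and a positive leading coefficient.
\item[(E3)] $f(z)=e^{cz}p(e^{\nu z})\exp q(e^{\nu z})$, where $c\in\R$, $\nu>0$, $p$ is a real polynomial, and $q$ is a real Laurent polynomial whose top term has positive degree and a positive coefficient.
\end{enumerate}
\end{prop}

\begin{proof}
We may use Lemma~\ref{lur}; now $u$ is meromorphic in $\mathbb C$. Let $Z$ be a local inverse of $u$, and put $\mathcal L:=L\circ Z$. Then $\dd\log\mathcal L=\Omega_1$ and $\dd Z=\Omega_0/\mathcal L$. So $\mathcal L$ and $Z$ continue along every path that avoids the poles of $\Omega_0$ and $\Omega_1$. The identity $u\circ Z=\mathrm{id}$ persists under this continuation.

A loop around a pole of $\Omega_1$ with residue $\varrho$ changes $Z$ into $aZ+c$, where $a=e^{-2\pi i\varrho}$. Thus $u(az+c)\equiv u(z)$. If $a\ne1$, the Laurent expansion of $u$ at the fixed point of $z\mapsto az+c$ shows that $a$ is a root of unity. So all residues of $\Omega_1$ are rational.

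Suppose that $\Omega_1$ has a multiple pole. Along a suitable ray ending there, $\mathcal L$ grows exponentially, so $Z$ tends to a finite point $z_0$. Then $u(z_0)$ is this pole, and $\dd\log L=u^*\Omega_1$ has a multiple pole at $z_0$. This is impossible, since $L$ is meromorphic.

It follows that a power of $\mathcal L$ is rational, so $(u')^N$ is a rational function of $u$ for some $N\ge1$. We use a classical theorem (see \cite{ELN}): a meromorphic solution in $\mathbb C$ of an autonomous algebraic differential equation of the first order is rational, rational in some $e^{\nu z}$, or elliptic. By \eqref{pull}, $L$ is of the same kind as $u$.

All poles of $L$ are simple, with positive integer residues. So $L$ is not a nonconstant elliptic function. If $L$ is rational, then $f=pe^q$. Since $f$ has positive Taylor coefficients, we are in case (E1) or (E2).

Suppose finally that $L$ is nonconstant and rational in $e^{\nu z}$. Its periods form a cyclic group that is stable under conjugation, so they are real or purely imaginary. A real period would make all derivatives of $f$ positive on $\R$. By Bernstein's theorem, $f$ would then be the Laplace transform of a positive measure, so $L$ would be both monotone and periodic, which is impossible. Hence we may take $\nu>0$, and integration gives $f=e^{cz}p(e^{\nu z})\exp q(e^{\nu z})$ with real $c,p,q$.

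If $q$ is constant, we are in case (E1). Otherwise $f$ is not of exponential type. Since $|f(z)|\le f(|z|)$, it then grows faster than any exponential along the positive axis. This gives (E3).
\end{proof}

\section{A complex-analytic approach}\label{s3}

\subsection{Asymptotics of high derivatives}

We use the saddle-point method in the following standard form; see \cite[Ch.~VIII]{FS}. Let $\mathcal C$ be a compact piecewise smooth arc. Let $\Phi_n(\zeta,w)$ be holomorphic near $\mathcal C\times\{0\}$ and converge there uniformly to $\Phi$. Suppose that $\Re\Phi(\cdot,0)$ attains its maximum on $\mathcal C$ only at a smooth interior point $\zeta_0$, that this maximum is nondegenerate, and that $\partial_\zeta\Phi(\zeta_0,0)=0$. Then, if $\lambda_n\to\infty$, uniformly for small $w$,
\begin{equation}\label{saddle}
 \int_{\mathcal C} e^{\lambda_n\Phi_n(\zeta,w)}\,\dd\zeta=(c(w)+o(1))\,\lambda_n^{-1/2}e^{\lambda_n\Phi_n(\zeta_n(w),w)}.
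\end{equation}
Here $c(w)$ is holomorphic and nonzero, and $\zeta_n(w)$ is the critical point of $\Phi_n(\cdot,w)$ near $\zeta_0$.

\begin{prop}\label{asy}
Assume (H), and let $F_n(w):=f^{(n)}(w)/f^{(n)}(0)$. The following estimates hold uniformly in a complex disc $|w|\le\varepsilon$.
\begin{enumerate}
\item[(a)] Let $R<\infty$. With the notation of Proposition~\ref{sing}, put $\eta:=\theta/(1+\theta)$ and $t:=R/(R-w)$. Then
\[
 F_n(w)=t^{n-m}\exp\Bigl(\lambda_n\Bigl(\frac{t^\eta-1}\eta+o(1)\Bigr)\Bigr),\qquad\lambda_n\sim Cn^\eta(\log n)^\kappa,
\]
where $C>0$, and $(t^\eta-1)/\eta$ means $\log t$ if $\eta=0$.
\item[(b)] In case (E1), $F_n$ converges along the even $n$, and along the odd $n$, to functions without zeros.
\item[(c)] In case (E2), $F_n(w)=\exp(\lambda_n(w+o(1)))$, with $\lambda_n\sim Cn^{1-1/d}$ and $C>0$.
\item[(d)] In case (E3), there are $D>0$ and real $\lambda_n\sim Dn/\log n$ such that
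\[
 F_n(w)=\exp\Bigl(\lambda_nw+\frac{D^2n}{\log^2n}\Bigl(\frac{w^2}2+o(1)\Bigr)\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Replacing $f$ by $f^{(m)}$ and rescaling, we may assume $m=0$ and $R=1$. By Lemma~\ref{red} and Proposition~\ref{sing}, $f$ is holomorphic in a disc of radius larger than $1$ slit along $[1,\infty)$. Choose $x_n=e^{-\ell_n}\to0$ with
\[
 \lambda_n:=nx_n=A_0(\ell_n).
\]
By \eqref{A}, this is possible, and $\lambda_n\sim Cn^\eta(\log n)^\kappa$. Cauchy's formula, with $z=1-x$, reads
\[
 \frac{f^{(n)}(w)}{n!}=\frac{t^{n+1}}{2\pi i}\int f(1-x)(1-tx)^{-n-1}\,\dd x.
\]
The contour consists of the arc $|x|=x_n$, $|\arg x|\le2\pi/3$, two short segments on the rays $\arg x=\pm2\pi/3$, and an arc of a fixed circle $|z|=1+\delta'$. The last arc contributes $O(e^{-cn})$ to the integral. This will be negligible, since $\lambda_n=o(n)$ and $x_nf(1-x_n)\ge c/n$.

Put $x=x_n\zeta$. On the two segments, \eqref{A} and the monotonicity of $f$ on $[0,1)$ give $|f(1-x)|\le f(1-x_n)e^{O(\lambda_n)}$. Also $|1-tx|\ge1+|x|/4$ there. So the integrand is at most
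\begin{equation}\label{tail}
 f(1-x_n)\exp\bigl(\lambda_n(C-|\zeta|/5)\bigr).
\end{equation}
For $\zeta$ in a compact subset of the plane slit along $(-\infty,0]$, \eqref{A} shows that the integrand equals
\[
 f(1-x_n)\exp\bigl(\lambda_n(\Phi(\zeta)+o(1))\bigr),\qquad
 \Phi(\zeta):=\frac{\zeta^{-\theta}-1}\theta+t\zeta.
\]
The fraction means $-\log\zeta$ if $\theta=0$.

If $\theta=\kappa=0$, then $\lambda_n\to\lambda>0$. By dominated convergence and Hankel's formula, the integral divided by $2\pi i\,x_nf(1-x_n)$ tends to $(\lambda t)^{\lambda-1}/\Gamma(\lambda)$. So $F_n(w)\sim t^{n+\lambda}$, as claimed.

Otherwise $\lambda_n\to\infty$, and by \eqref{tail} we may discard the part $|\zeta|\ge M$ for a large fixed $M$. For $t=1$, the point $\zeta=1$ is a saddle with $\Phi(1)=1$. On the unit arc,
\[
 \Re\Phi(e^{i\psi})=\frac{\cos\theta\psi-1}\theta+\cos\psi
\]
has a unique, nondegenerate maximum at $\psi=0$. On the segments $\Re\Phi<0$. Thus \eqref{saddle} applies. For $t$ near $1$ the critical point is $t^{-1/(1+\theta)}$, and the critical value is $1+(t^\eta-1)/\eta$. This proves (a).

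(b) If $f=p(z)e^{cz}$, then $F_n(w)\to e^{cw}$. For an exponential sum, let $\nu:=\max|\nu_j|>0$. Then
\[
 \nu^{-n}f^{(n)}(w)=c_+e^{\nu w}+(-1)^nc_-e^{-\nu w}+o(1),\qquad(c_+,c_-)\ne(0,0).
\]
Positivity at $w=-\delta$, for both parities of $n$, gives $c_+>|c_-|$. This proves (b).

In the last two cases, choose $r=r_n\to\infty$ with $rL(r)=n+1$, and put $\lambda_n:=L(r)$. We integrate $f(z)(z-w)^{-n-1}$.

(c) Here $\lambda_n\sim Cn^{1-1/d}$, and we use the circle $z=r\zeta$, $|\zeta|=1$. On the arc $|\arg\zeta|\le\pi/d$, the integrand is $f(r)r^{-n-1}e^{(n+1)\Phi_n}$, with $\Phi_n\to(\zeta^d-1)/d-\log\zeta$. So \eqref{saddle} applies with the large parameter $n+1$, and $\zeta_n(w)\to1$, $\zeta_n(0)=1$. The critical value of $(n+1)\Phi_n$ vanishes at $w=0$. Its derivative in $w$ is
\[
 \frac{n+1}{r\zeta_n(w)-w}\sim\lambda_n.
\]
Hence this arc contributes $f(r)r^{-n}\exp(\lambda_n(w+o(1)))$.

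On the rest of the circle, $|z+\delta|-\delta\le r-\delta_1$ for a fixed $\delta_1>0$. By \eqref{ridge}, the integrand there is at most
\[
 f(r)r^{-n}\exp\bigl(\lambda_n(|w|-\delta_1+o(1))\bigr).
\]
This is negligible if $\varepsilon<\delta_1/2$.

(d) Let $Ce^{Dz}$ be the top term of $q(e^{\nu z})$. Then $\lambda_n\sim CDe^{Dr}$ and $Dr\sim\log n$. Since $|f|$ has the period $2\pi i/\nu$, we may integrate along the two lines $\Re z=\pm r$.

On the segment $z=r+\zeta$, $\zeta=iy$, $|y|\le\pi/D$, the integrand is $f(r)r^{-n-1}e^{\lambda_n\Phi_n}$, with $\Phi_n\to(e^{D\zeta}-1)/D-\zeta+w$. So \eqref{saddle} applies, and $\zeta_n(w)\to0$, $\zeta_n(0)=0$. The critical value of $\lambda_n\Phi_n$ vanishes at $w=0$. Its derivative in $w$ is
\[
 \frac{n+1}{r+\zeta_n(w)-w}=\lambda_n+\frac{\lambda_n}r\,(w+o(1)).
\]
This gives the asserted estimate, provided that the rest of the contour is negligible. The contribution of the segment has modulus
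\[
 f(r)\,|r-w|^{-n-1}e^{o(\lambda_n/r)}.
\]

On the whole line $z=r+iy$, the form (E3) gives
\[
 \log|f(z)|\le\log f(r)+O\bigl(e^{(D-\nu)r}+r\bigr)=\log f(r)+o(\lambda_n/r).
\]
For $|y|\ge\pi/D$ and small $w$, we have $|z-w|^2\ge|r-w|^2(1+y^2/(3r^2))$. So this part of the line is smaller than the segment by a factor $e^{-cn/r^2}$, and $n/r^2\sim\lambda_n/r$.

On the line $\Re z=-r$, periodicity and \eqref{ridge} give $|f(z)|\le f(r-\delta)\le f(r)e^{-c\lambda_n}$. This line is therefore negligible for small $\varepsilon$.
\end{proof}

\subsection{Proofs of Theorems~\ref{zero} and \ref{clt}}

For Theorem~\ref{zero}, tilt so that $v_0=1$. By \eqref{rep} and Proposition~\ref{asy}, $P_n$ has no zeros in a fixed neighbourhood of $1$ for all large $n$. Since $P_n(1)>0$, a smaller neighbourhood serves for all $n$.

In particular, the $K_n$ are holomorphic in a fixed disc around $0$. The next lemma makes the variability condition of the quasi-powers theorem \cite[\S IX.5]{FS} automatic. Its first part is a familiar argument in the theory of characteristic functions; compare \cite{DeA,MS2,EF}.

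\begin{lmm}\label{qp}
Suppose that $(K_n(s)-a_ns)/\Lambda_n\to G(s)$ uniformly in a disc around $0$, where $a_n\in\R$, $\Lambda_n\to\infty$, and $G$ is not linear. Then $G''(0)>0$, $\V(X_n)\sim G''(0)\Lambda_n$, and the Kolmogorov distance in Theorem~\ref{clt}(i) has the exact order $\Lambda_n^{-1/2}$.
\end{lmm}

\begin{proof}
From $|P_n(v)|\le P_n(|v|)$ we get $\Re G(s)\le G(\Re s)$. Let $cs^k$, with $c\ne0$ and $k\ge2$, be the first nonlinear term of $G$. Then $c\Re(s^k)\le c(\Re s)^k$ for all $s\in\mathbb C$. If $c<0$, this fails at $s=e^{\pi i/k}$. If $c>0$ and $k\ge3$, it fails at $s=e^{2\pi i/k}$. So $G''(0)>0$.

Cauchy's estimates give the variance, and also $K_n'''=O(\Lambda_n)$ near $0$. The logarithm of the characteristic function of the standardized variable is thus $-t^2/2+O(|t|^3\Lambda_n^{-1/2})$ for $|t|\le c\sqrt{\Lambda_n}$. Esseen's smoothing inequality gives the upper bound. By Chebyshev's inequality, the integer-valued $X_n$ has an atom of mass at least $c\Lambda_n^{-1/2}$, which gives the lower bound.
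\end{proof}

We now prove Theorem~\ref{clt}. By \eqref{rep} and Proposition~\ref{asy}, uniformly for small complex $s$,
\begin{equation}\label{phi}
 \frac{K_n(s)}n\to\varphi(s):=-\log I(e^s)-\log\bigl(1-\tau w(e^s)\bigr).
\end{equation}
Differentiation gives
\begin{equation}\label{ode}
 \alpha(e^s)+e^{-s}b(e^s)\varphi'(s)=\tau e^{\varphi(s)}.
\end{equation}
Hence $\varphi'(0)=\mu$ and $\varphi''(0)=\sigma^2$, which gives the mean and the variance. If $\varphi$ is not linear, Lemma~\ref{qp} gives $\sigma^2>0$ and (i) with $\Lambda_n=n$.

Suppose from now on that $\varphi(s)=\mu s$. Then $\sigma^2=0$, and $B(v)\equiv\tau v^\mu$ by \eqref{ode}. We go through the cases of Proposition~\ref{asy}.

\emph{Case (b), and case (a) with $\eta=\kappa=0$.} Here $K_n(s)-\mu ns$ converges near $0$ along each parity class. So $X_n-\mu n$ converges along each class, with all moments. In particular $\E(e^{2\pi i(X_n-\mu n)})=e^{-2\pi i\mu n}$ converges along the even $n$, which forces $2\mu\in\mathbb Z$. This is (ii).

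\emph{Case (a) with $\lambda_n\to\infty$.} We apply Lemma~\ref{qp} with $a_n=\mu n$, $\Lambda_n=\lambda_n$ and $G=(t^\eta-1)/\eta$. We must exclude $G(s)=as$; here $a\ne0$ because $w'(1)\ne0$. Note that $I=tv^{-\mu}$ by \eqref{phi}.

If $\eta>0$, then $G(s)=as$ would give
\[
 \frac{v\alpha(v)}{b(v)}=\frac{\dd\log I}{\dd s}=\frac a{1+\eta as}-\mu,
\]
which is not a rational function of $v=e^s$. If $\eta=0$, it would give $t=v^a$, that is, $v=(Re^\ell)^{1/a}$. Then by \eqref{rep},
\[
 A_m(\ell)=(R-w)I\,\frac{P_{m+1}(v)}{P_m(v)}=Rv^{-\mu}\frac{P_{m+1}(v)}{P_m(v)}.
\]
By analytic continuation this holds for all large real $\ell$. So $A_m(\ell)\sim Ce^{c\ell}$ for some real $c$, contradicting $A_m(\ell)\sim C\ell^\kappa$ with $\kappa>0$.

\emph{Cases (c) and (d).} If $w(e^s)$ is not linear in $s$, we apply Lemma~\ref{qp} with $a_n=\mu n$, $\Lambda_n=\lambda_n$ and $G(s)=w(e^s)$. Suppose that $w(e^s)=as$. Then $V=e^{z/a}$ and $L=V^{-\mu}P_1(V)/P_0(V)$, so $L(z)\sim Ce^{cz}$ as $z\to+\infty$. This excludes (c), where $L(z)\sim Cz^{d-1}$. In case (d), Lemma~\ref{qp} applies with $a_n=\mu n+a\lambda_n$, $\Lambda_n=n/\log^2n$ and $G(s)=(aDs)^2/2$. This completes the proof. \qed

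\section{Large deviations}\label{s4}

From now on $b(1)$ may vanish.

\begin{thm}[Large deviations]\label{ldp}
Assume (H). Then $\varphi(s):=\lim K_n(s)/n$ exists for all real $s$, and $(P_n(1)/n!)^{1/n}\to\tau<\infty$.
\begin{enumerate}
\item[(i)] On each interval where $b(e^s)\ne0$, the function $\varphi$ is analytic and satisfies \eqref{ode}. Either it is affine there, or $\varphi''>0$ throughout.
\item[(ii)] If $v_0$ is a positive zero of $b$, then $\varphi$ is differentiable at $\log v_0$ unless $\alpha(v_0)=b'(v_0)>0$.
\item[(iii)] If $b$ has no positive zero with $\alpha(v_0)=b'(v_0)>0$, then $X_n/n$ satisfies the large deviation principle with speed $n$ and rate function $\varphi^*(x):=\sup_s(xs-\varphi(s))$.
\end{enumerate}
\end{thm}

\begin{proof}
If $b(e^{s_0})\ne0$, tilting and \eqref{phi} show that $(K_n(s)-K_n(s_0))/n$ converges near $s_0$ to an analytic function. The $K_n/n$ are uniformly Lipschitz and vanish at $0$, and $b$ has finitely many zeros. Hence $K_n/n$ converges on $\R$. Lemma~\ref{qp}, applied after tilting, gives the alternative in (i).

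Wherever $\varphi$ is differentiable, convexity gives $K_n'(s)/n\to\varphi'(s)$. By \eqref{rec}, with $v=e^s$,
\begin{equation}\label{ratio}
 \frac{P_n(v)}{nP_{n-1}(v)}\to\alpha(v)+\varphi'(s)\frac{b(v)}v.
\end{equation}
So $(P_n(v)/n!)^{1/n}$ has the same limit. Since $P_n(v)=P_n(1)e^{n\varphi(s)+o(n)}$, we obtain the convergence to $\tau$ and equation \eqref{ode}.

For (ii), put $s_0=\log v_0$. If $\tau=0$, then $\varphi'=-v\alpha(v)/b(v)$ is bounded and rational in $v$, so it extends continuously to $s_0$. Let $\tau>0$. Letting $s\to s_0$ in \eqref{ode} gives $\alpha(v_0)=\tau e^{\varphi(s_0)}>0$. Subtract this from \eqref{ode}, divide by $s-s_0$, and let $s\to s_0$ from either side. We get
\begin{equation}\label{kink}
 \bigl(\alpha(v_0)-b'(v_0)\bigr)\varphi'(s_0\pm)=v_0\alpha'(v_0),
\end{equation}
which proves (ii).

In (iii), $\varphi$ is finite and differentiable on $\R$, so the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} applies.
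\end{proof}

If $\tau=0$, then $\varphi(s)=-\int_1^{e^s}\alpha/b$. Otherwise $\varphi(s)=-\log(\tau\rho(e^s))$, where $\rho(v)$ is the radius of convergence of $\sum P_n(v)z^n/n!$. Whenever Proposition~\ref{valueR} applies after tilting by $v$,
\begin{equation}\label{rho}
 \rho(v)=\int_v^{v_*}\exp\Bigl(-\int_v^t\frac\alpha b\Bigr)\frac{\dd t}{b(t)}.
\end{equation}

The exception in (iii) is needed. For $\alpha=1$, $\gamma=0$, $b=v(v-1)$ and $P_0=1+v$, we have $P_n=n!\,(1+v^{n+1})$. Then $\varphi^*=0$ on $[0,1]$, although $X_n$ takes only the values $0$ and $n+1$.

\section{Local limit theorems}\label{s5}

When $b(1)=0$, we keep the definition $B(v)=\alpha(v)+\mu b(v)/v$, now with
\begin{equation}\label{ms0}
 \mu:=\frac{\alpha'(1)}{\alpha(1)-b'(1)},\qquad
 \sigma^2:=\frac{B''(1)+\mu(1-\mu)\alpha(1)}{\alpha(1)-2b'(1)}.
\end{equation}
In this notation, Theorem~1 and Proposition~1 of \cite{HCD} state the following. If $\alpha(1)>\max(0,2b'(1))$ and $\sigma^2>0$, then $\E(X_n)=\mu n+o(\sqrt n)$, and $(X_n-\mu n)/(\sigma\sqrt n)$ tends to the standard normal law with all moments.

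Let $h\ge1$ be an integer such that each $X_n$ is supported on a single residue class $\mathcal K_n$ modulo $h$. Usually $h=1$.

\begin{thm}[Local limit theorem]\label{llt}
Assume (H) and $\sigma^2>0$. If $b(1)=0$, assume also that $\alpha(1)>\max(0,2b'(1))$. Suppose that
\begin{equation}\label{aper}
 |B(v)|\ne B(1)\qquad\text{whenever }|v|=1\text{ and }v^h\ne1.
\end{equation}
Then, uniformly for $k\in\mathcal K_n$,
\[
 \P(X_n=k)=\frac h{\sigma\sqrt{2\pi n}}\exp\Bigl(-\frac{(k-\E(X_n))^2}{2\sigma^2n}\Bigr)+o(n^{-1/2}).
\]
\end{thm}

\begin{thm}[Asymptotics of the coefficients]\label{sharp}
Assume (H). Let $S$ be a compact interval on which $b(e^s)\ne0$ and $\varphi''(s)>0$. For $s\in S$, suppose that $B_s(v):=\alpha(v)+\varphi'(s)b(v)/v$ satisfies $|B_s(e^sv)|\ne B_s(e^s)$ whenever $|v|=1$ and $v^h\ne1$. Then, uniformly for $k\in\mathcal K_n$ and $s\in S$ with $K_n'(s)=k$,
\[
 [v^k]P_n(v)\sim\frac{h\,P_n(e^s)\,e^{-ks}}{\sqrt{2\pi n\varphi''(s)}}.
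\]
\end{thm}

Since $K_n'/n\to\varphi'$, this covers all $k\in\mathcal K_n$ with $k/n$ in a compact subset of the interior of $\varphi'(S)$. Condition \eqref{aper} holds, for instance, if the coefficients of $B$ are nonnegative and two consecutive ones are positive.

\subsection{Estimates away from the positive axis}

The next lemma is a discrete counterpart of the principle that holomorphic solutions of a linear partial differential equation extend across noncharacteristic boundaries \cite{Zerner}.

\begin{lmm}\label{minor}
Assume (H), and suppose that $\varphi'(0)$ exists and equals $\mu$. If $|\zeta|=1$ and $|B(\zeta)|\ne B(1)$, then there is $c>0$ such that $|P_n(v)|\le e^{-cn}P_n(|v|)$ for all large $n$ and all $v$ in a neighbourhood of $\zeta$.
\end{lmm}

\begin{proof}
Near $\zeta$, fix a branch of $v^\mu$ and put $Q_j(v):=v^{-\mu j}P_j(v)/P_j(1)$. By \eqref{ratio}, $\tau_j:=P_j(1)/(jP_{j-1}(1))\to B(1)$. The recurrence becomes
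\begin{equation}\label{Q}
 \tau_jv^\mu Q_j=\Bigl(B+\frac{\gamma-\mu b/v}j\Bigr)Q_{j-1}+\frac bj\,Q_{j-1}'.
\end{equation}
Let $\|\cdot\|_r$ denote the maximum modulus on $|v-\zeta|\le r$. Since $|P_j(v)|\le P_j(|v|)$ and $\varphi(s)=\mu s+o(s)$, we have
\begin{equation}\label{apriori}
 \|Q_j\|_r\le\exp\bigl(j\epsilon(r)+o(j)\bigr),\qquad\text{where }\epsilon(r)=o(r)\text{ as }r\to0.
\end{equation}
Cauchy's estimate gives $\|Q_j'\|_r\le(n/M)\|Q_j\|_{r+M/n}$. Choose $M$ large and $r_0$ small. By \eqref{Q}, there is $\omega\in(0,1)$ such that, for large $n$, $n/2\le j\le2n$ and $r\le r_0$,
\begin{align*}
 \|Q_j\|_r&\le\omega\|Q_{j-1}\|_{r+M/n}&&\text{if }|B(\zeta)|<B(1),\\
 \|Q_{j-1}\|_r&\le\omega\max\bigl(\|Q_j\|_r,\ \|Q_{j-1}\|_{r+M/n}\bigr)&&\text{if }|B(\zeta)|>B(1).
\end{align*}
Take a small $\varrho>0$. Starting from $\|Q_n\|_\varrho$, apply the relevant inequality $\lfloor\varrho n\rfloor$ times, and then apply \eqref{apriori}. In both cases,
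\[
 \|Q_n\|_\varrho\le\omega^{\lfloor\varrho n\rfloor}\max_{|j-n|\le\varrho n}\|Q_j\|_{(M+1)\varrho}
 \le\exp\bigl(n\varrho\log\omega+2n\epsilon((M+1)\varrho)+o(n)\bigr).
\]
This is exponentially small if $\varrho$ is small enough. Finally, Jensen's inequality gives $P_n(|v|)\ge P_n(1)|v|^{\E(X_n)}$, and $\E(X_n)=\mu n+o(n)$. The lemma follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{llt} and \ref{sharp}}

For $k\in\mathcal K_n$ and real $s$, Fourier inversion gives
\begin{equation}\label{four}
 \frac{e^{ks}\,[v^k]P_n(v)}{P_n(e^s)}=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\frac{P_n(e^{s+i\vartheta})}{P_n(e^s)}\,e^{-ik\vartheta}\,\dd\vartheta.
\end{equation}
Under the hypotheses of Theorem~\ref{llt}, $\varphi'(0)=\mu$; if $b(1)=0$, this follows from \eqref{kink}. Fix a small $\vartheta_0>0$. By Lemma~\ref{minor} and compactness, the range $\vartheta_0\le|\vartheta|\le\pi/h$ contributes $O(e^{-cn})$, uniformly for $s$ near $0$.

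\emph{The case $b(1)\ne0$.} By \eqref{phi}, uniformly for real $s$ near $0$ and $|\vartheta|\le\vartheta_0$,
\[
 K_n(s+i\vartheta)=K_n(s)+i\vartheta K_n'(s)-\tfrac12\vartheta^2K_n''(s)+O(n|\vartheta|^3),\qquad K_n''(s)\sim n\varphi''(s).
\]
So \eqref{four} equals
\[
 \frac h{\sqrt{2\pi n\varphi''(s)}}\Bigl(\exp\Bigl(-\frac{(k-K_n'(s))^2}{2n\varphi''(s)}\Bigr)+o(1)\Bigr),
\]
uniformly in $k\in\mathcal K_n$ and in $s$ near $0$. Taking $s=0$ gives Theorem~\ref{llt}. Tilting by $e^{s_0}$ for each $s_0\in S$, and covering $S$ by finitely many neighbourhoods, gives Theorem~\ref{sharp}.

\emph{The case $b(1)=0$.} Put $M_j(s):=\E(e^{s(X_j-\mu j)})$. By the central limit theorem of \cite{HCD} and dominated convergence in \eqref{four}, it suffices to show that
\begin{equation}\label{dom}
 M_n(i\vartheta)=O\Bigl(\frac1{n\vartheta^2}\Bigr)\qquad(n^{-1/2}\le|\vartheta|\le\vartheta_0).
\end{equation}
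Let $W(s):=e^{-\mu s}B(e^s)/\alpha(1)$. By \eqref{ms0},
\[
 W(0)=1,\qquad W'(0)=0,\qquad W''(0)=\sigma^2\Bigl(1-\frac{2b'(1)}{\alpha(1)}\Bigr)>0.
\]
Hence $|W(i\vartheta)|\le1-c\vartheta^2$ for $|\vartheta|\le\vartheta_0$. Since $\tau_j=\alpha(1)+\gamma(1)/j$, equation \eqref{Q} takes the form
\[
 M_j=\Bigl(W+\frac{s\,g_j(s)}j\Bigr)M_{j-1}+\frac{s\,\tilde g_j(s)}j\,M_{j-1}',
\]
where $g_j$ and $\tilde g_j$ are holomorphic and uniformly bounded near $0$.

Let $s=i\vartheta$ be as in \eqref{dom}, and $n/4\le j\le n$. The moment estimates give $|M_j|\le1$, $M_j'=O(\sqrt n)$ and $M_j''=O(n)$. Differentiating the last display, we obtain $M_j'=WM_{j-1}'+O(|\vartheta|)$. Iteration gives, for $n/2\le j\le n$,
\[
 M_j'=O\bigl(\sqrt n\,e^{-cn\vartheta^2}+|\vartheta|^{-1}\bigr)=O(|\vartheta|^{-1}).
\]
Substituting this bound back gives $M_j=WM_{j-1}+O(1/n)$ for $n/2<j\le n$. A second iteration proves \eqref{dom}. \qed

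\section{Applications}\label{s6}

\subsection{Recurrences with the factor $1-v$}

The test \eqref{aper} involves only $\alpha$ and $b$. Each row of Table~\ref{tab2} therefore gives a local limit theorem for \emph{all} $\gamma$ and $P_0$ that produce nonnegative coefficients.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
Typical example & $(\alpha,b)$, $q>0$ & $\mu$ & $B(v)$\\ \hline
Eulerian numbers & $(qv,\ qv(1-v))$ & $\frac12$ & $\frac q2(1+v)$\\
Higher-order Eulerian numbers & $(qv,\ v(1-v))$ & $\frac q{q+1}$ & $\frac q{q+1}(1+qv)$\\
Narayana numbers & $(1+3v,\ 2v(1-v))$ & $\frac12$ & $2+2v$\\
Tree-like tableaux & $(v+v^2,\ v(1-v^2))$ & $\frac34$ & $\frac14(3+4v+v^2)$\\ \hline
\end{tabular}
\caption{Some classes from \cite{HCD} to which Theorem~\ref{llt} applies.}\label{tab2}
\end{table}

In the first row, \eqref{rho} gives $\varphi(s)=\log((e^s-1)/s)$, whatever $\gamma$ and $P_0$ are. Here $B_s(v)=q(\varphi'(s)+(1-\varphi'(s))v)$ has positive coefficients. So Theorem~\ref{sharp} applies on every compact interval not containing $0$.

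Some aperiodicity hypothesis is necessary. The numbers $(2-(-1)^{n-k})\binom nk$ arise, after normalization, from $(\alpha,b)=(2v,1-v^2)$; see \cite{HCD}. They satisfy a central limit theorem but not a local one, and indeed $|B(-1)|=B(1)$.

\subsection{Recurrences without the factor $1-v$}

For the sequence A156920 of the OEIS, $\alpha=2v$ and $b=v(1-2v)$. Proposition~\ref{valueR} gives $R=\log2$. Then \eqref{musigma} gives $\mu=2-1/\log2$ and $\sigma^2=1/\log^22-2$, as found in \cite{HCD} from the explicit EGF. These values, and the local limit theorem, hold for all admissible $\gamma$ and $P_0$.

As an example outside the earlier classes, consider
\[
 P_n(v)=(vn+1)P_{n-1}(v)+v(1+v^2)P_{n-1}'(v),\qquad P_0(v)=v.
\]
Already $P_1=v(2+v+v^2)$ has nonreal zeros. Proposition~\ref{valueR} and \eqref{musigma} give
\[
 R=\int_0^{\pi/4}e^{-x}\tan\bigl(\tfrac\pi4-x\bigr)\,\dd x,\qquad
 \mu=\frac{1-R}{2R},\qquad\sigma^2=\frac{\mu-1}{2R}.
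\]
The polynomial $B_s(v)=v+\varphi'(s)(1+v^2)$ has positive coefficients and is not a monomial. So all five theorems apply, the last one on every compact interval.

Table~\ref{tab3} shows that the other types of behaviour in Theorem~\ref{clt} occur as well. Each variance follows by identifying the case of Proposition~\ref{asy}. The first and third rows are known \cite{Harper,H25}.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
$(\alpha,\gamma,b)$, with $P_0=1$ & $f'(z)/f(z)$ & Order of $\V(X_n)$\\ \hline
$(0,\ v,\ v)$ & $e^z$ & $n/\log^2n$\\
$(0,\ v,\ 1+v)$ & $2e^z-1$ & $n/\log n$\\
$(1,\ v-1,\ \theta v)$, $\theta>0$ & $(1-z)^{-1-\theta}$ & $n^{\theta/(1+\theta)}$\\
$(1,\ v^\kappa,\ 1)$, $\kappa=1,2,\dots$ & $\bigl(1+(1-\log(1-z))^\kappa\bigr)/(1-z)$ & $(\log n)^\kappa$\\
$(1,\ v,\ -v)$ & $1+1/(1-z)$ & $1$ (Poisson limit)\\ \hline
\end{tabular}
\caption{Recurrences with $b(1)\ne0$ and $\sigma^2=0$.}\label{tab3}
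\end{table}

\section{Non-normal limit laws: Condition (H) cannot be removed}\label{s7}

Condition (H) was used only to stop $u$ from going round the circle forever. Such a rotation can occur, and it can destroy the central limit theorem.

\begin{prop}
There is a recurrence \eqref{rec} with $b(1)\ne0$, and with all coefficients of all $P_n$ positive, such that the zeros of the $P_n$ accumulate at $1$, and $(2X_n-n)/\sqrt n$ has both the standard normal law and the law with density
\[
 \frac{3+Y^2}{4}\cdot\frac{e^{-Y^2/2}}{\sqrt{2\pi}}
\]
as subsequential limits.
\end{prop}

\begin{proof}
Put $x:=1+v$, $y:=(v-1)/4$ and $b_0:=x^2+y^2$. The operator $T\colon S\mapsto b_0S'-b_0'S$ annihilates $b_0$, and $T(x\pm iy)^2=\pm i(x\pm iy)^2$. Define
\[
 Z_n:=\prod_{j\ge1}(1+j^{-2})^{-1/2}\prod_{1\le j\le n}\Bigl(1+\frac ij\Bigr),\qquad
 S_n:=b_0+\Re\bigl(Z_n(x+iy)^2\bigr),
\]
the real part being taken coefficientwise. Then $nS_n=(n+T)S_{n-1}$. Hence $P_n:=n!\,(1+v)^nS_n$ satisfies \eqref{rec} with
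\[
 \alpha=1+v-b_0,\qquad\gamma=b_0-(1+v)b_0',\qquad b=(1+v)b_0.
\]

Write $S_n=c_0x^2+2c_1xy+c_2y^2$, so that $c_0=1+\Re Z_n$, $c_1=-\Im Z_n$ and $c_2=1-\Re Z_n$. This quadratic form has the eigenvalues $1\pm|Z_n|$. With $N:=n+2$ and $t:=(2k-N)/N$, direct expansion gives
\begin{equation}\label{coef}
 \frac{[v^k]P_n(v)}{n!}=\binom Nk\Bigl(c_0+\frac{c_1t}2+\frac{c_2t^2}{16}-\frac{c_2(1-t^2)}{16(n+1)}\Bigr).
\end{equation}
We have $|Z_n|^{-2}=\prod_{j>n}(1+j^{-2})\ge1+1/(n+1)$. So the first three terms in the bracket add up to at least $1-|Z_n|\ge1/(4n+4)$. The fourth is at most $1/(8n+8)$ in absolute value. Thus the coefficients are positive.

Next, $1-|Z_n|\sim1/(2n)$, and $\arg Z_n$ increases to infinity by steps of size $O(1/n)$. Put $Y:=t\sqrt N$. Along a subsequence with $Z_n\to1$, the bracket in \eqref{coef} is bounded and tends to $2$ for bounded $Y$. The limit law is then normal.

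Along a subsequence with $\arg Z_n=\pi+O(1/n)$ modulo $2\pi$, we have $c_0\sim1/(2n)$, $c_1=O(1/n)$ and $c_2\to2$. The bracket is then $O((1+Y^2)/n)$, and it is asymptotic to $(3+Y^2)/(8n)$ for bounded $Y$. The de Moivre--Laplace theorem gives the second limit law. Along this subsequence $S_n\to2y^2$, so two zeros of $P_n$ tend to $1$.
\end{proof}

\section{Conclusions}\label{s8}

Under Condition (H), the factor $1-v$ turns out to be the only source of continuous non-normal laws in \eqref{rec}. For every tilt other than the finitely many positive zeros of $b$, nonnegativity alone gives a zero-free neighbourhood and a normal or discrete limit law. The leading constants of the mean and the variance are determined by $\alpha$, $b$ and the single number $R$.

\paragraph{Perspectives.} Several questions are not settled here.
\begin{itemize}
\item When $b(1)=0$, we have refined the normal case of \cite{HCD}, but we have not classified the non-normal laws.
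\item The test \eqref{aper} is only a sufficient condition, and Theorem~\ref{llt} does not cover sublinear variances.
\item When (H) fails, Section~\ref{s7} shows that a limit law need not exist. It would be interesting to know whether an unbounded variance still implies normality along a set of $n$ of density one.
\item Nonnegativity has been our main tool throughout, which adds interest to the question in \cite{HCD} of how to recognize it from $\alpha$, $\gamma$, $b$ and $P_0$.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{Bender} E.~A. Bender. Central and local limit theorems applied to asymptotic enumeration. \emph{J. Combin. Theory Ser. A}, 15:91--111, 1973.

\bibitem{BSTW} R.~B{\o}gvad, B.~Shapiro, G.~Tahar, and S.~Warakkagun. The translation geometry of P\'olya's shires. arXiv:2503.07895, 2025.

\bibitem{DeA} V.~De Angelis. Asymptotic expansions and positivity of coefficients for large powers of analytic functions. \emph{Int. J. Math. Math. Sci.}, 2003(16):1003--1025, 2003.

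\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{EF} A.~Eremenko and A.~Fryntov. Stability in the Marcinkiewicz theorem. arXiv:2106.14078, 2021.

\bibitem{ELN} A.~Eremenko, L.~Liao, and T.~W. Ng. Meromorphic solutions of higher order Briot--Bouquet differential equations. \emph{Math. Proc. Cambridge Philos. Soc.}, 146:197--206, 2009.

\bibitem{FGP} P.~Flajolet, J.~Gabarr\'o, and H.~Pekari. Analytic urns. \emph{Ann. Probab.}, 33:1200--1233, 2005.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Harper} L.~H. Harper. Stirling behavior is asymptotically normal. \emph{Ann. Math. Statist.}, 38:410--414, 1967.

\bibitem{H24} P.~Hitczenko. A class of polynomial recurrences resulting in $(n/\log n,n/\log^2n)$-asymptotic normality. arXiv:2403.03422, 2024.

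\bibitem{H25} P.~Hitczenko. On limiting distributions of Graham, Knuth, Patashnik recurrences. arXiv:2502.13382, 2025.

\bibitem{HCD} H.-K. Hwang, H.-H. Chern, and G.-H. Duh. An asymptotic distribution theory for Eulerian recurrences with applications. \emph{Adv. in Appl. Math.}, 112:101960, 2020. arXiv:1807.01412.

\bibitem{LPRS} J.~L. Lebowitz, B.~Pittel, D.~Ruelle, and E.~R. Speer. Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. \emph{J. Combin. Theory Ser. A}, 141:147--183, 2016.

\bibitem{MS1} M.~Michelen and J.~Sahasrabudhe. Central limit theorems from the roots of probability generating functions. \emph{Adv. Math.}, 358:106840, 2019.

\bibitem{MS2} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.

\bibitem{Om} A.~Omelchenko. Balanced affine Motzkin paths: Pearson geometry and global endpoint asymptotics. arXiv:2601.17634, 2026.

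\bibitem{Zerner} M.~Zerner. Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles. \emph{C. R. Acad. Sci. Paris S\'er. A}, 272:1646--1648, 1971.

\end{thebibliography}
\end{document}
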